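\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{a4wide,amssymb,mathtools,tikz}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Hyp}{\mathcal H^{\mathrm{hyp}}}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{Geo}{Geometric Statement}
\newtheorem*{Dyn}{Dynamical Statement}
\newtheorem*{Alg}{Algebraic Statement}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The systole of hyperelliptic components]{A short proof of the systole formula for hyperelliptic components}
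\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boissy and Lanneau found the least expansion factor of a pseudo-Anosov map in each hyperelliptic component of the moduli space of Abelian differentials, and showed that the minimizer is unique. We give a short, self-contained proof of their theorem. On the quotient sphere, the first return map to a suitable segment consists of reflections. Following the centre of one of these reflections under induction yields an explicit inequality for the expansion factor. No Rauzy diagram, transition matrix or separate check in small genus is needed.
\end{abstract}

\maketitle

\section{Introduction}

Closed Teichm\"uller geodesics in a component of a stratum of translation surfaces come from affine pseudo-Anosov maps $\phi$. Their lengths are the numbers $\log\lambda(\phi)$, where $\lambda(\phi)>1$ is the expansion factor. Farb \cite[Problem~7.5]{Farb} asked for the least expansion factor in a given stratum.

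For the hyperelliptic components, Boissy and Lanneau first showed that $\lambda(\phi)>\sqrt2$ \cite{BL12}, and then found the exact minimum \cite{BL22}. The purpose of this paper is to give a simpler proof of the latter result. Pseudo-Anosov maps are assumed to preserve orientation, and $\tau$ denotes the hyperelliptic involution.

\begin{ThmA}[Boissy--Lanneau]
Let $g\geq2$. In a hyperelliptic component of genus $g$, the least expansion factor of an affine pseudo-Anosov map is the largest real root of
$$
\begin{array}{ll}
X^{2g+1}-2X^{2g-1}-2X^2+1 & \text{for }\Hyp(2g-2),\\[2pt]
X^{2g+2}-2X^{2g}-2X^{g+1}-2X^2+1 & \text{for }\Hyp(g-1,g-1),\ g\text{ even},\\[2pt]
X^{2g+2}-2X^{2g}-4X^{g+2}+4X^{g}+2X^2-1 & \text{for }\Hyp(g-1,g-1),\ g\text{ odd}.
\end{array}
$$
The minimizing mapping class is unique up to conjugation by a homeomorphism and composition with $\tau$.
\end{ThmA}

The conjugating homeomorphism may reverse orientation. Both identifications are also made in \cite{BL22}, and neither can be avoided (Remark~\ref{rk:unique}). We do not treat the other results of \cite{BL22}, on the next elements of the spectrum.

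The original proof codes pseudo-Anosov maps by paths in a Rauzy diagram whose size is exponential in $g$. A second, two-sided induction moves the starting point of the path to a preferred loop. The characteristic polynomials of several families of matrices are then computed, and their roots are compared family by family.

We work instead on the quotient sphere. There the induction just moves one point at a time between two stacks (Lemma~\ref{lem:step}). The midpoint of one subinterval either stays fixed or is divided by more than $2$. Over a period it is divided by $\lambda^2$, so it moves exactly once if $\lambda<2$. This gives a single inequality, \eqref{eq:main} below, which is sharp in the first two cases of Theorem~A. The third case needs one more relation.

\subsection*{Earlier work}
Three ideas come from \cite{BL12,BL22}: using $2$ as a threshold, using a fixed point at which the foliations are reversed, and seeking a segment through that point which shares an endpoint with its image. We use no lemma from those papers. The Lefschetz formula was applied to minimal expansion factors in \cite{LT}.

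Our return maps are linear involutions \cite{DN,BL09}, our step is an accelerated Rauzy step, and Lemma~\ref{lem:glue} is a version of Veech's zippered rectangles \cite{Veech}. With integer lengths, the same return maps appear as seaweed meanders, for which similar reductions are known \cite{CMW,Del}. The choice of a starting point in Section~\ref{sec:renorm} is the cycle lemma of \cite{DM}. Hall's unimodal pseudo-Anosov maps \cite{Hall,dCH} have the singularities considered here, and they suggested looking for a bound in terms of the rotation at the zero. A general Rauzy induction on several intervals is developed in \cite{BL26}, which refers to \cite{BL22} for the hyperelliptic systoles. We know of no other proof of Theorem~A.

Apart from the definition of the components, we rely only on the Lefschetz formula, Alexander's lemma and Thurston's theory of surface homeomorphisms \cite{FLP}. The facts needed are stated where they are used.

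\section{Overall strategy}

\subsection{Hyperelliptic components}
Put $m=2g-1$ for $\Hyp(2g-2)$ and $m=2g$ for $\Hyp(g-1,g-1)$, so that $m\geq3$. The component consists of the orientation double covers of the half-translation spheres with $m+2$ simple poles and one zero $O$ of order $m-2$ \cite{KZ}.

If $\phi$ is affine, then $\phi\tau\phi^{-1}$ is a holomorphic involution with $2g+2$ fixed points, so it equals $\tau$. Hence $\phi$ descends to the sphere. Conversely, a homeomorphism of the sphere preserving $O$ and the set of poles has two lifts, which differ by $\tau$. Isotopies fixing these points also lift.

It is convenient to use the variable $t=1/\lambda$. The polynomials of Theorem~A, with their coefficients reversed, are
$$
Q_m(t)=\begin{cases}
1-2t^2-2t^m+t^{m+2} & m\text{ odd},\\
1-2t^2-2t^{m/2+1}-2t^m+t^{m+2} & m\equiv0 \bmod 4,\\
1-2t^2-4t^{m/2}+4t^{m/2+2}+2t^m-t^{m+2} & m\equiv2 \bmod 4.
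\end{cases}
$$
Let $t_m$ be the least positive zero of $Q_m$. Theorem~A then follows from the next result.

\begin{Theorem}\label{thm:main}
Let $m\geq3$. Let $f$ be a pseudo-Anosov map of the sphere whose singularities are $m+2$ one-pronged points (the poles) and one $m$-pronged point $O$. Then $t=1/\lambda(f)$ satisfies $t\leq t_m$. Equality holds for exactly one mapping class of the sphere punctured at the singularities, up to conjugation by a homeomorphism.
\end{Theorem}

\subsection{Geometric part}
Let $\F$ be a measured foliation of the sphere with the singularities of Theorem~\ref{thm:main}. A \emph{prong} is one of the $m$ separatrices issuing from $O$, oriented away from $O$. Let $J=[b,T]$ be a transverse segment, parametrized by the transverse measure. We call $b$ its bottom and $T$ its top, and we name its two sides left and right.

\begin{Definition}
The \emph{mark} of a prong is its first point in the interior of $J$. The segment $J$ is \emph{admissible} if every prong has a mark and each endpoint of $J$ lies on a prong, before the mark of that prong. A mark or an endpoint is called \emph{left} or \emph{right} according to the side from which its prong arrives.

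An interval $[u,v]\subset J$ is a \emph{left band} if the leaf leaving any $y\in(u,v)$ to the left first returns to $J$ at $u+v-y$, from the left. The midpoint is an exception: its leaf must end at a pole. Right bands are defined likewise. The region swept out by these leaves is also called a band.

An admissible segment is a \emph{base segment} if its left marks cut it into left bands, its right marks cut it into right bands, and these $m+2$ bands fill the sphere.
\end{Definition}

\begin{Definition}\label{def:normal}
Let $f$ be a homeomorphism preserving $\F$, and let $0<t<1$. A base segment $J=[-t,1]$ is \emph{normal} for $f$ if:
\begin{enumerate}
\item $f(y)=-ty$ on $J$, and $f$ exchanges the two sides;
\item the top is right and the bottom is left;
\item for some integers $k,e\geq1$ with $2k+e=m$, the right marks are $r_1>\dots>r_{k+e}>0$ and the left marks are $-tr_1<\dots<-tr_k$.
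\end{enumerate}
We put $r_0=1$. Note that $f(J)=[-t,t^2]$ has the same bottom as $J$.
\end{Definition}

\begin{figure}[htb]
\begin{tikzpicture}[scale=3.2]
\foreach \yc/\rr in {-0.388/0.192,0.402/0.598}{
  \foreach \ss in {0.33,0.66,1}{\draw[gray] (0,{\yc+\ss*\rr}) arc (90:270:{\ss*\rr});}
  \fill (-0.018,\yc) circle (0.012);}
\foreach \yc/\rr in {-0.234/0.347,0.225/0.112,0.669/0.331}{
  \foreach \ss in {0.33,0.66,1}{\draw[gray] (0,{\yc+\ss*\rr}) arc (90:-90:{\ss*\rr});}
  \fill (0.018,\yc) circle (0.012);}
\draw[very thick] (0,-0.581) node[below]{$-t$} -- (0,1) node[above]{$1$};
\draw[->] (0.6,0.337) node[right]{$r_1$} -- (0,0.337);
\draw[->] (0.6,0.114) node[right]{$r_2$} -- (0,0.114);
\draw[->] (-0.7,-0.196) node[left]{$-tr_1$} -- (0,-0.196);
\end{tikzpicture}
\caption{A normal segment for $m=3$, with its three prongs and five bands. The dots are the poles.}
\end{figure}

\begin{Geo}\leavevmode
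\begin{enumerate}
\item Two maps as in Theorem~\ref{thm:main} which have the same $t$, and normal segments with the same marks, define conjugate mapping classes.
\item There is a map as in Theorem~\ref{thm:main} with $t=t_m$.
\end{enumerate}
\end{Geo}

\subsection{Dynamical part}
For $x>0$ and $0<t<1$, put
$$
F_x(t)=\sum_{j\geq1}t^j\left(t^{2\ceil{jx}}+t^{2\floor{jx}+2}\right).
$$

\begin{Dyn}
Let $f$ be as in Theorem~\ref{thm:main}, with $t>1/2$. Then $f$ has a normal segment with the following properties.
\begin{enumerate}
\item We have
\begin{equation}\label{eq:main}
1-2t^2\geq F_{k/e}(t).
\end{equation}
\item If $e=2$ and $k$ is even, then $Q_m(t)\geq0$.
\end{enumerate}
If equality holds in (1) or in (2), then the marks are determined by $t$, $k$ and $e$.
\end{Dyn}

\subsection{Algebraic part}
Put $x_m=(m-1)/2$ for $m$ odd, and $x_m=(m-2)/4$ for $m\equiv0\bmod4$. The following elementary facts are checked in Appendix~\ref{app}.

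\begin{Alg}\leavevmode
\begin{enumerate}
\item $F_x(t)$ is strictly decreasing in $x$.
\item If $m\not\equiv2\bmod4$, then $Q_m(t)=(1-t^m)\left(1-2t^2-F_{x_m}(t)\right)$.
\item We have $1/2<t_m<1/\sqrt2$, and $Q_m<0$ on $(t_m,1/\sqrt2)$.
\item If $m\equiv2\bmod4$, $x\leq(m-4)/8$, $t>1/2$ and $1-2t^2\geq F_x(t)$, then $Q_m(t)>0$.
\end{enumerate}
\end{Alg}

\subsection{Proof of Theorem~\ref{thm:main}}
The value $t_m$ is attained, by the Geometric Statement. Suppose that $t\geq t_m$. Then $t>1/2$, so the Dynamical Statement applies. By \eqref{eq:main} we have $t<1/\sqrt2$. Hence $Q_m(t)\leq0$, with equality only if $t=t_m$. Note that $e\equiv m\bmod 2$ and $k/e=(m-e)/(2e)$.

If $m\not\equiv2\bmod4$, then $k/e\leq x_m$, so
$$
1-2t^2\geq F_{k/e}(t)\geq F_{x_m}(t).
$$
This gives $Q_m(t)\geq0$. Therefore $t=t_m$ and both inequalities are equalities. In particular $k/e=x_m$, which determines $k$ and $e$.

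If $m\equiv2\bmod4$, then $e\geq4$ would give $k/e\leq(m-4)/8$ and hence $Q_m(t)>0$. So $e=2$, and $k=m/2-1$ is even. By part (2) of the Dynamical Statement, $Q_m(t)=0$ and $t=t_m$.

In both cases the marks are determined, so the Geometric Statement gives uniqueness. \qed

\section{Bands and induction}

We recall that an invariant foliation of a pseudo-Anosov map has no saddle connection, and that each of its half-leaves either ends at a singularity or is dense \cite{FLP}.

\begin{Lemma}\label{lem:bands}
If $\F$ is an invariant foliation of a pseudo-Anosov map, then every admissible segment is a base segment.
\end{Lemma}

\begin{proof}
The marks cut the two sides of $J$ into $m+2$ open intervals in all. Follow the leaf leaving a point $y$ of one of these intervals, on the corresponding side. Before returning to the interior of $J$, it cannot meet $O$, since $y$ is not a mark on that side. For the same reason, and by admissibility, it cannot meet an endpoint of $J$. So it either returns, at a point $\sigma(y)$ of one of the intervals, or it ends at a pole. In the second case put $\sigma(y)=y$. The nearby leaves then turn around the pole, so near $y$ the map $\sigma$ is the reflection in $y$.

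Thus $\sigma$ is a locally isometric involution of the union of the intervals, and it permutes them. Each of the $m+2$ poles gives a fixed point of $\sigma$, because its separatrix meets $J$. An interval containing such a point is reflected onto itself, so the point is its midpoint. There are as many intervals as poles, so every interval is a band. The bands fill the sphere because every leaf meets $J$.
\end{proof}

\begin{Lemma}[One step of the induction]\label{lem:step}
Let $J=[b,T]$ be a base segment with marks on both sides. Let $x$ be its highest mark, and $w$ the highest mark on the other side. Suppose that there are a point $x'$ and an integer $c\geq1$ with
\begin{equation}\label{eq:step}
w<x'<x,\qquad T-x'=c\,(x-w).
\end{equation}
Then $[b,x]$ is a base segment. Its marks are those of $J$, except that $x$ is replaced by $x'$, which lies on the side of $w$. If $\F$ has no saddle connection, then $x'$ and $c$ exist.
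\end{Lemma}

\begin{proof}
Say that $x$ is a right mark, and put $\delta=x-w$. If $\delta=0$, two prongs form a saddle connection, so assume $\delta>0$. The top bands are $[w,T]$ on the left and $[x,T]$ on the right. We let a leaf which hits a pole bounce back along itself.

The leaf leaving $y\in(w,x]$ to the left comes back at $w+T-y$. Whenever it arrives from the left at a point $z>x$, it runs through the top right band and then through the top left band. It then arrives from the left at $z-\delta$, without having met $[b,x]$ in between. So its first return to $[b,x]$ is the point of $(w,x]$ congruent to $w+T-y$ modulo $\delta$.

For $y=x$, this shows that the prong through $x$ next meets $[b,x]$ at the point $x'\in(w,x]$ congruent to $T$. We have $x'=x$ exactly when the prong has bounced at a pole, which gives a saddle connection. Otherwise \eqref{eq:step} holds and $x'$ is the new mark. The formula for the first return then shows that $[w,x']$ and $[x',x]$ are left bands of $[b,x]$. Their leaves pass through every point of $(x,T)$, so they fill the two old top bands. The other bands are unchanged.
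\end{proof}

The marks on each side therefore form a \emph{stack}. A step removes the highest mark of one stack, makes it the new top of the segment, and puts a new mark above all those of the other stack.

\begin{Lemma}\label{lem:glue}
Choose $m$ distinct points inside an interval $J$ and label them left or right, using both labels. There is a foliated sphere in which $J$ is a base segment with these marks, a right top and a left bottom. Any two such spheres are related by a homeomorphism which is the identity on $J$, respects its sides, and maps leaves to leaves.
\end{Lemma}

\begin{proof}
For each of the $m+2$ intervals $B$ determined by the marks, take a horizontally foliated rectangle $[0,1]\times B$. Attach $\{0\}\times B$ to the appropriate side of $J$, and fold $\{1\}\times B$ at its midpoint. The result is a disc with $m+2$ poles. Its boundary consists of $m$ leaf segments, each joining two consecutive marks.

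Choose a point inside each of these segments. On the segment through the top of $J$, choose it to the right of $J$. On the segment through the bottom, choose it to the left. At each mark, glue together the two adjacent half-segments. The chosen points become a single $m$-pronged singularity, and we obtain the required sphere.

Conversely, cutting any such sphere along the prongs, up to their marks, gives back this disc and this gluing. The only freedom is the parametrization of the leaves. So we can define the homeomorphism first on these pieces of prongs, matching the endpoints of $J$, and then extend it leaf by leaf over each band.
\end{proof}

\section{Construction and uniqueness of the minimizers}

This section proves the Geometric Statement.

\subsection{The marks determine the map}
Let $f_1,f_2$ be as in part (1), and let $\chi$ be the homeomorphism given by Lemma~\ref{lem:glue}. The map $f_1^{-1}\chi^{-1}f_2\chi$ preserves the foliation, fixes $J$ pointwise and respects its sides. Consider the tree formed by $J$ and the leaf segments joining the midpoints of the bands to the poles. Our map preserves each edge of this tree. The complement of the tree is a disc whose only singularity is $O$. By Alexander's lemma, the map is isotopic to the identity relative to the singularities. This proves part (1).

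\subsection{The examples}
Let $t=t_m$. Put $e=1$ if $m$ is odd and $e=2$ if $m$ is even, and put $k=(m-e)/2$. We shall define a strictly decreasing sequence $(r_i)_{i\geq0}$ with $r_0=1$ and $r_{i+e}=t^2r_i$. Lemma~\ref{lem:glue} then gives a foliation $\F$ with base segment $J=[-t,1]$ and marks as in Definition~\ref{def:normal}. We shall check the following property.
\begin{itemize}
\item[$(*)$] The induction leads from $J$ to $[-t,t^2]$, whose top is right. In doing so it replaces the right marks $r_1,\dots,r_e$ by the left marks $-tr_{k+1},\dots,-tr_{k+e}$.
\end{itemize}
The formulas below are those forced by the equality cases in Section~\ref{sec:renorm}.

\smallskip\noindent\textbf{Case $m\not\equiv2\bmod4$.} Here $k$ and $e$ are coprime, and $k/e=x_m$. Put
$$
r_i=\Psi\sum_{j\geq0}t^{\,j+2\ceil{(i+jk)/e}},
$$
with $\Psi>0$ chosen so that $r_0=1$. We have $r_{i+1}<r_i$, because $e$ divides $i+jk$ for some $j$. We also have
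$$
r_i-tr_{i+k}=t^{2\ceil{i/e}}\Psi,\qquad tr_k+tr_{k+1}=F_{k/e}(t)\Psi=(1-2t^2)\Psi.
$$
It follows that $r_0+tr_{k+1}=2(r_1+tr_k)$. If $e=2$, it also follows that $r_1+tr_{k+2}=r_2+tr_{k+1}$. These are the relations \eqref{eq:step} for $e$ successive steps, and they prove $(*)$.

\smallskip\noindent\textbf{Case $m\equiv2\bmod4$.} Here $k$ is even. Put $\eta=t^{m/2}=tr_k$ and
$$
r_1=1-t^2-(2-t^2)\eta,\qquad a=t^2+(1-t^2)\eta,\qquad a'=t^2+\eta(r_1-t^2).
$$
Expanding gives the identity
\begin{equation}\label{eq:Q}
Q_m(t)=(1-\eta)\left(1-t^2-(2-t^2)\eta\right)-t^2-(1-2t^2)\eta.
\end{equation}
So the equation $Q_m(t)=0$ says that $(1-\eta)(r_1-t^2)=(1-t^2)\eta$. Hence $t^2<r_1<1$, and
$$
r_1-a=a'-t^2>0,\qquad a-a'=\eta(1-r_1)>0.
$$
The following four values of $(T,x,w,x')$ therefore satisfy \eqref{eq:step} with $c=1$:
$$
(1,r_1,-\eta,a),\quad(r_1,a,t^2,a'),\quad(a,a',-\eta,-\eta r_1),\quad(a',t^2,-\eta r_1,-\eta t^2).
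$$
They describe four successive steps, of which only the second removes a left mark. Since $\eta r_1=tr_{k+1}$ and $\eta t^2=tr_{k+2}$, this proves $(*)$.

\subsection{The examples are pseudo-Anosov}
By $(*)$, the segment $[-t,t^2]$ has left marks $-tr_1,\dots,-tr_{k+e}$ and right marks $t^2r_1,\dots,t^2r_k$. So the map $y\mapsto-ty$, with the sides exchanged, carries the marks and endpoints of $J$ to those of $[-t,t^2]$, respecting their labels. By Lemma~\ref{lem:glue} it extends to a homeomorphism $f$ preserving $\F$. This homeomorphism preserves orientation and multiplies the measure of transverse arcs by $t$.

No mark of $J$ is $0$. No midpoint of a band is $0$ either, since the bands containing $0$ are $[-tr_k,1]$ and $[-t,t^2r_k]$. Now $f$ permutes the separatrices, including those of the poles. So each separatrix meets $f^j(J)\setminus\{0\}$ for every $j\geq0$, and hence meets $J$ infinitely often. Thus $\F$ has no saddle connection.

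Puncture the sphere at the singularities. We use three standard facts \cite[Expos\'es 5, 9, 11, 12]{FLP}.
\begin{itemize}
\item A measured foliation without saddle connections has positive intersection number with every essential non-peripheral simple closed curve.
\item A mapping class is pseudo-Anosov if none of its nonzero powers fixes such a curve.
\item The only projective measured foliations fixed by a pseudo-Anosov class are its two invariant foliations.
\end{itemize}
Since $f$ multiplies intersection numbers with $\F$ by $t\neq1$, its class is pseudo-Anosov, with invariant foliation $\F$ and expansion factor $1/t$. The singularities are those of $\F$, because no Whitehead move is possible without saddle connections. This proves part (2).

\begin{Remark}\label{rk:unique}
The map $f$ sends the prong with mark $r_1$ to the prong with mark $-tr_1$, which is $k$ places away in the cyclic order. Its mirror image turns the prongs by $k$ places in the opposite direction. As $0<2k<m$, the two maps are not conjugate by an orientation-preserving homeomorphism. The two lifts of $f$ are not conjugate either, since their leading eigenvalues in homology are $\lambda$ and $-\lambda$.
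\end{Remark}

\section{Base segments for small pseudo-Anosov maps}

From now on $f$ is as in Theorem~\ref{thm:main}, with $t=1/\lambda>1/2$. We take for $\F$ the foliation whose leaves are stretched by $f$, and we call it horizontal.

\subsection{The fixed point}
By the Lefschetz formula, the indices of the fixed points of $f$ add up to $2$. A fixed point with $j$ horizontal separatrices has index $1-j$ if $f$ preserves each of them, and index $1$ otherwise. So the poles contribute $0$, and $O$ contributes at most $1$. Hence there is a regular fixed point $p$ at which $f$ reverses both foliations.

Each half-leaf issuing from $p$ is preserved and rescaled by $f^2$, so it has infinite length. Identify the vertical leaf through $p$ with $\R$, by arc length, with $p=0$. Then $f(y)=-ty$, and $f$ exchanges the two sides of this leaf. All our segments will lie in it. The point $0$ is never a mark or the midpoint of a band.

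\begin{Lemma}\label{lem:two}
Let $J=[b,T]$ be admissible, with $b<0<T$. Then no band of $J$ contains $f(J)$. In particular, if $f(J)\subset J$, then each side of $J$ has a mark in the interior of $f(J)$.
\end{Lemma}

\begin{proof}
Suppose that a band $B=[u,v]$ contains $f(J)=[-tT,-tb]$. Reversing the orientation of $\R$ if necessary, we may assume $u+v>0$. Then $f^2(B)$ is a band of $f^2(J)$ on the same side as $B$, and $f^2(J)\subset f(J)\subset B$.

The leaf leaving a point $y\in(t^2u,t^2v)$ on that side first returns to $J$ at $u+v-y$. It first returns to $f^2(J)$ at $t^2(u+v)-y$. These two points differ, so $u+v-y$ is not in the interior of $f^2(J)=[t^2b,t^2T]$. It is positive for $y=0$, so by continuity it is always at least $t^2T$. Letting $y$ tend to $t^2v$ gives
$$
t^2T\leq u+(1-t^2)v\leq-tT+(1-t^2)T.
$$
Thus $(2t-1)(t+1)\leq0$, which contradicts $t>1/2$.
\end{proof}

\subsection{Special points}
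Call $y\in\R\setminus\{0\}$ \emph{special} if some prong reaches $y$ before meeting the open interval between $y$ and $f^{-1}(y)=-\lambda y$. Three properties follow at once from the definition.
\begin{enumerate}
\item[(S1)] The set of special points is invariant under $f$ and $f^{-1}$.
\item[(S2)] If $y$ is a mark or an endpoint of an admissible segment which contains $f^{-1}(y)$, then $y$ is special.
\item[(S3)] If $T>0$ is special, then $J_T=[-tT,T]$ is admissible. Indeed, both $T$ and $f(T)=-tT$ are reached by prongs which have not yet met $(-tT,T)$.
\end{enumerate}

\begin{Lemma}
There is a positive special point.
\end{Lemma}

\begin{proof}
Follow a prong until it has crossed both $(-1,0)$ and $(0,1)$. Let $b<0<T$ be the crossing points nearest to $0$. Then $J=[b,T]$ is admissible. If $f(J)\not\subset J$, then $J$ contains $f^{-1}(b)$ or $f^{-1}(T)$. If $f(J)\subset J$, then by Lemma~\ref{lem:two} it contains $f^{-1}(y)$ for some mark $y$. In both cases (S2) gives a special point, and by (S1) we may take it positive.
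\end{proof}

\begin{Proposition}\label{prop:period}
Let $T>0$ be special. The induction started at $J_T$ reaches $f(J_T)=[-tT,t^2T]$ in finitely many steps. Its successive tops are exactly the special points of $[t^2T,T]$. On each side, the lowest mark of $J_T$ is smaller than $t^2T$, and so is never removed.
\end{Proposition}

\begin{proof}
The last assertion is Lemma~\ref{lem:two}. It shows that the lowest band on each side of $J_T$ is also the lowest band on that side of $f(J_T)$. Let $z$ be the highest mark of $J_T$. Then $f(z)$ is the lowest mark of $f(J_T)$, so it is a mark of $J_T$. By (S2) and (S1), $z$ is special. Thus \emph{the highest mark of $J_T$ is special whenever $T$ is}.

Now let $T'\in(t^2T,T]$ be special. Let $x$ be the highest mark of $[-tT,T']$, and $z'$ the highest mark of $J_{T'}$. Any special point $y\in[t^2T,T')$ is reached by its prong before that prong meets $(-tT,y)$. The mark of this prong in $[-tT,T']$ is therefore at least $y$, so
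\begin{equation}\label{eq:above}
x\geq y.
\end{equation}
Taking $y=t^2T$ shows that $x>0$. So $x$ is also a mark of the smaller segment $J_{T'}$, and $x\leq z'$. Since $z'$ is special, we may take $y=z'$ in \eqref{eq:above}. Hence $x=z'$, and this is the largest special point below $T'$.

Finally, the special points of $[t^2T,T]$ precede the marks of $f(J_T)$ on their prongs. So there are only finitely many of them.
\end{proof}

\section{Renormalization and the main inequality}\label{sec:renorm}

This section proves the Dynamical Statement.

\subsection{Choosing the starting point}
Define a height $h$ on the positive special points, up to an additive constant, as follows. If $T'$ is the next special point below $T$, put $h(T')=h(T)+1$ when the prong through $T'$ arrives from the right, and $h(T')=h(T)-1$ otherwise. By Lemma~\ref{lem:step} and Proposition~\ref{prop:period}, the change of $h$ along the induction is the change in the number of left marks.

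If $J_T$ has $k$ left marks, then $f(J_T)$ has $m-k$. Therefore
$$
h(t^2T)-h(T)=e,\qquad\text{where } e=m-2k.
$$
The increments of $h$ are invariant under $f^2$, so $e$ does not depend on $T$. Exchanging the names of the sides if necessary, we assume $e\geq0$.

Call a special point $T>0$ a \emph{ladder point} if $h(y)\geq h(T)$ for every special $y\in(0,T)$. Since $e\geq0$, the height attains a minimum on $(0,1]$, so ladder points exist. Their set is invariant under multiplication by $t^2$. Choose one, rescale $\R$ so that it becomes $1$, and put $J=J_1=[-t,1]$. Let $r_1>\dots>r_{k+e}$ be the right marks of $J$, and let $r_0=1$.

\begin{Lemma}\label{lem:sorted}
We have $k,e\geq1$ and $r_{k+e}>0$, and the left marks of $J$ are $-tr_1<\dots<-tr_k$. Moreover $r_{i+e}\geq t^2r_i$ for $0\leq i\leq k$. Equality holds whenever $r_{i+e}<t^2$, and in particular for $i=k$.
\end{Lemma}

\begin{proof}
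Both sides have marks, so $k\geq1$. The left marks of $f(J)$ are $-tr_1<\dots<-tr_{k+e}$. Between $J$ and $f(J)$, the left stack never has fewer than $k$ elements. So the left marks of $J$ are never removed, and they are the $k$ lowest left marks of $f(J)$.

It follows that the right marks of $f(J)$ are $t^2r_1>\dots>t^2r_k$. The right marks of $J$ below $t^2$ are never removed, so they are the lowest of these. Thus $r_e\geq t^2$, and $r_{i+e}=t^2r_i$ whenever $r_{i+e}<t^2$. In the remaining cases $r_{i+e}\geq t^2\geq t^2r_i$.

By Proposition~\ref{prop:period} we have $r_{k+e}<t^2$, so $r_{k+e}=t^2r_k$. As $r_k\neq0$, this forces $e\geq1$. Then $r_k>r_{k+e}=t^2r_k$, so $r_k$ and $r_{k+e}$ are positive.
\end{proof}

\subsection{Passing from one ladder point to the next}
Let $S\in[t^2,1]$ be a ladder point, and put $i=h(S)-h(1)$, so that $0\leq i\leq e$. The $k+i$ left marks of $[-t,S]$ are never removed afterwards. So they are the lowest left marks of $f(J)$, and the highest of them is $-\nu$, where $\nu=tr_{k+i}$. Put
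$$
\Psi(S)=S-\nu.
$$
This is twice the midpoint of the top left band $[-\nu,S]$. By Lemma~\ref{lem:sorted},
\begin{equation}\label{eq:period}
\Psi(1)=1-tr_k>0,\qquad\Psi(t^2)=t^2-tr_{k+e}=t^2\,\Psi(1).
\end{equation}

\begin{Lemma}\label{lem:passage}
Let $S>S'$ be consecutive ladder points in $[t^2,1]$, with corresponding values $\nu,\nu'$. Let $x$ be the highest mark of $[-t,S]$. The passage from $S$ to $S'$ is of one of three kinds:
\begin{enumerate}
\item \emph{neutral:} it is one step, $h$ increases by $1$, and $\Psi(S)=\Psi(S')$;
\item \emph{a twist:} it is one step, $h$ increases by $1$, and $\Psi(S)\geq2\Psi(S')+\nu+\nu'$;
\item \emph{an excursion:} $h(S')=h(S)$, $\nu'=\nu$, and $\Psi(S)\geq x+S'>2\Psi(S')+2\nu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $S$ is a ladder point, $x$ is a right mark. The first step replaces it by a left mark $x'<x$ with $S-x'=c(x+\nu)$.

If $x$ is a ladder point, then $S'=x$ and $x'=-\nu'$. So $S+\nu'=c(S'+\nu)$. For $c=1$ this says that $\Psi(S)=\Psi(S')$. For $c\geq2$ it gives $\Psi(S)\geq2S'+\nu-\nu'=2\Psi(S')+\nu+\nu'$.

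Otherwise the height comes back to $h(S)$, and $S'$ is the first special point where it does. By the stack rule, the step ending at $S'$ removes the mark $x'$. So $S'=x'$ and $\nu'=\nu$. Hence $\Psi(S)=S-\nu\geq x+S'>2S'=2\Psi(S')+2\nu$.
\end{proof}

\begin{Lemma}\label{lem:once}
The initial ladder point can be chosen so that the first passage is not neutral. All the other passages in $[t^2,1]$ are then neutral, and $J$ is normal.
\end{Lemma}

\begin{proof}
Suppose that the first passage is neutral. Then the next ladder point is $r_1$, and the top left band of $[-t,r_1]$ is $[-tr_{k+1},r_1]$. This band lies in $J_{r_1}=[-tr_1,r_1]$, so it is the top left band of $J_{r_1}$. Thus the top left bands of $J_1$ and $J_{r_1}$ have the same midpoint. If this happened for every choice of the initial ladder point, then the top left bands of $J$ and $J_{t^2}=f^2(J)$ would have the same midpoint. This is impossible, since that midpoint is not $0$.

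By \eqref{eq:period} and Lemma~\ref{lem:passage}, going backwards from $t^2$, all the values of $\Psi$ are positive. Each passage which is not neutral divides $\Psi$ by more than $2$. All the passages together divide it by $\lambda^2<4$. So only one of them is not neutral.

Since $e\geq1$, the last passage is not an excursion. So the prong through $t^2$ arrives from the right. The same holds at $1=f^{-2}(t^2)$, and the opposite holds at $-t=f(1)$. With Lemma~\ref{lem:sorted}, this shows that $J$ is normal.
\end{proof}

We fix such a ladder point from now on, and write $\Psi=\Psi(1)$. After the first passage, the function $\Psi(\cdot)$ has the constant value $t^2\Psi$.

\subsection{Proof of part (1) of the Dynamical Statement}
For $1\leq i\leq e$, let $S_i$ be the unique ladder point in $[t^2,1]$ with $h(S_i)=h(1)+i$. We have $r_i\geq S_i$. Otherwise $r_i,\dots,r_{k+e}$ would all be right marks of $[-t,S_i]$, which has only $k+e-i$ right marks. Hence
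\begin{equation}\label{eq:Si}
r_i\geq S_i=t^2\Psi+tr_{i+k}\qquad(1\leq i\leq e).
\end{equation}
Extend the sequence $(r_i)$ by putting $r_{i+e}=t^2r_i$ for $i>k$. By Lemma~\ref{lem:sorted}, we have $r_{i+e}\geq t^2r_i$ for all $i\geq0$, with equality for $i\geq k$. Starting from \eqref{eq:Si} and passing from $i$ to $i+e$, we get
$$
r_i\geq t^{2\ceil{i/e}}\Psi+tr_{i+k}\qquad(i\geq1).
$$
Iterating this inequality gives
\begin{equation}\label{eq:series}
r_i\geq\Psi\sum_{j\geq0}t^{\,j+2\ceil{(i+jk)/e}}\qquad(i\geq1).
\end{equation}
If the first passage is a twist, then the steps remove $r_1,\dots,r_e$ in turn. In that case $r_i=S_i$ and $r_e=t^2$, so $r_{i+e}=t^2r_i$ for all $i$ by Lemma~\ref{lem:sorted}. Thus \emph{for a twist, \eqref{eq:series} is an equality for every $i$}.

Now apply Lemma~\ref{lem:passage} to the first passage, and then \eqref{eq:series} with $i=k$ and $i=k+1$. Since $\ceil{(jk+1)/e}=\floor{jk/e}+1$, we obtain
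$$
(1-2t^2)\Psi\geq tr_k+tr_{k+1}\geq F_{k/e}(t)\,\Psi.
$$
This is \eqref{eq:main}. For an excursion the first inequality is strict. So if equality holds in \eqref{eq:main}, the first passage is a twist. The marks are then determined by the equalities \eqref{eq:series} and by $\Psi=1-tr_k$.

\subsection{Proof of part (2) of the Dynamical Statement}
Let $e=2$ and let $k$ be even. The right side of \eqref{eq:series} takes the same value for $i=1$ and $i=2$, whereas $r_1>r_2$. So the first passage is not a twist. It is an excursion, followed by two neutral steps with tops $S_1$ and $S_2=t^2$.

Put $\eta=t^{k+1}=t^{m/2}$ and $\nu=tr_k$. Since $r_{i+2}\geq t^2r_i$, we have
\begin{equation}\label{eq:nu}
\nu\geq\eta,\qquad tr_{k+1}\geq\eta r_1.
\end{equation}
Let $a$ be the top at the end of the excursion. As $\Psi=1-\nu$, we have
$$
a=t^2(1-\nu)+\nu,\qquad S_1=t^2(1-\nu)+tr_{k+1}.
$$
Lemma~\ref{lem:passage} gives $1-\nu\geq r_1+a$, that is,
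\begin{equation}\label{eq:upper}
r_1\leq1-t^2-(2-t^2)\nu.
\end{equation}

Now consider the last step of the excursion. It starts from a top $T\leq r_1$ and removes the left mark $x=a$. It leaves $x'$ and $w$ as the two highest right marks, and the two neutral steps remove these. So $x'=S_1$ and $w=t^2$, and \eqref{eq:step} gives $r_1-S_1\geq a-t^2$. With \eqref{eq:nu}, this yields
\begin{equation}\label{eq:lower}
(1-\eta)\,r_1\geq t^2+(1-2t^2)\nu.
\end{equation}
We know from \eqref{eq:main} that $1-2t^2>0$. So \eqref{eq:upper} and \eqref{eq:lower} remain true when $\nu$ is replaced by $\eta$. Eliminating $r_1$ and using the identity \eqref{eq:Q}, we get $Q_m(t)\geq0$.

If $Q_m(t)=0$, then \eqref{eq:nu} and \eqref{eq:upper} consist of equalities. They determine $r_1$, and they force $r_{i+2}=t^2r_i$ for all $i$. So the marks are determined. This completes the proof of the Dynamical Statement. \qed

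\appendix

\section{Comparing roots}\label{app}

We prove the four parts of the Algebraic Statement. When $m$ is even we write $\eta=t^{m/2}$.

\smallskip\noindent(1) Each term of $F_x(t)$ is non-increasing in $x$. For $x<x'$, the $j$-th terms differ as soon as $j(x'-x)\geq1$.

\smallskip\noindent(2) For $m$ odd, the $j$-th term of $F_{x_m}$ is $(1+t^2)t^{jm}$. For $m\equiv0\bmod4$, it is $2t\eta^j$ if $j$ is odd and $(1+t^2)\eta^j$ if $j$ is even. So $F_{x_m}(t)$ equals
$$
\frac{(1+t^2)t^m}{1-t^m}\qquad\text{and}\qquad\frac{2t\eta+(1+t^2)t^m}{1-t^m}
$$
respectively. Multiplying out gives the formula.

\smallskip\noindent(3) Put $E=F_{x_m}$ if $m\not\equiv2\bmod4$. If $m\equiv2\bmod4$, write
\begin{equation}\label{eq:Q2}
Q_m(t)=(1-2t^2)(1-2\eta)-2\eta+(2-t^2)\eta^2,
\end{equation}
and put
$$
E(t)=\frac{2\eta(1-\eta)+t^2\eta^2}{1-2\eta}.
$$
In this case $\eta\leq t^3<1/2$ for $t\leq1/\sqrt2$.

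In all cases, on $(0,1/\sqrt2\,]$ the function $E$ is positive and increasing, and $Q_m$ has the sign of the decreasing function $1-2t^2-E(t)$. This function is negative at $1/\sqrt2$. In each of the three cases, $E(1/2)$ is largest for the least value of $m$, namely $m=3$, $4$ or $6$. It then equals $5/28$, $7/20$ or $19/64$, which is less than $1/2$. So $Q_m(1/2)>0$, and the claim follows.

\smallskip\noindent(4) By (1) we may take $x=(m-4)/8$. Neither $x$ nor $2x$ is an integer, and both are smaller than the integer $(m-2)/4$. So the first two terms of $F_x(t)$ are at least $2\eta$ and $2t\eta$. Since $t>1/2$, we get
$$
\tfrac12>1-2t^2\geq2\eta(1+t)>3\eta.
$$
Hence $1-2\eta>2/3$, and \eqref{eq:Q2} gives $Q_m(t)>3\eta\cdot\frac23-2\eta=0$. \qed

\end{document}
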